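\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\rk}{rk}
\newcommand*{\K}{\textup K}
\newcommand*{\GKK}{\widehat{\textsc{kk}}}
\newcommand*{\CONT}{\textup C}
\newcommand*{\Grd}{\mathcal G}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Id}{\textup{Id}}
\newcommand*{\pr}{\textup{pr}}
\newcommand*{\inpro}{\mathbin{\#}}
\newcommand*{\opem}{\hookrightarrow}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
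\newcommand*{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Bivariant K-theory without duality]{Comparing topological and analytic bivariant K-theory without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Emerson and Meyer showed that correspondences describe equivariant Kasparov theory for a class of spaces with a proper groupoid action.  Their proof establishes Poincar\'e duality in both theories.  We give a direct proof.  A single bordism, built from a straight-line homotopy, brings the identity correspondence into product form, and this yields an explicit inverse for the comparison map.

  The argument applies to all equivariant neighbourhood retracts in vector bundles over the object space, and it removes the hypothesis that vector bundles on the source be subtrivial.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Kasparov's groups are defined by operators on Hilbert modules, but for well-behaved spaces their elements and products can be described by topological data.  Paul Baum and Ronald Douglas~\cite{BD} introduced such cycles for \(\K\)-homology, and Alain Connes and Georges Skandalis~\cite{CS} developed correspondences for the bivariant groups.  It takes some work to see that these cycles give the right groups.  For the \(\K\)-homology of finite CW-complexes, this is done in~\cite{BHS}.

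Heath Emerson and Ralf Meyer~\cite{EM} treat actions of a proper locally compact groupoid~\(\Grd\) with Haar system and object space~\(Z\).  They define groups of equivariant correspondences and a comparison map
\begin{equation}
  \label{eq:intro_comparison}
  \kappa\colon \GKK^*_\Grd(X,Y)\to
  \KK^\Grd_*\bigl(\CONT_0(X),\CONT_0(Y)\bigr),
\end{equation}
which is compatible with products.  Their main theorem says that~\(\kappa\) is invertible for all~\(Y\) if~\(X\) is \emph{normally non-singular}.  This means two things.  First, the total space of some equivariant vector bundle over~\(X\) is an open subset of \(E\times[0,\infty)\) for an equivariant vector bundle~\(E\) over~\(Z\).  Secondly, all equivariant vector bundles over~\(X\) are \emph{subtrivial}, that is, direct summands in bundles pulled back from~\(Z\).  More generally, \(\kappa\) is invertible if~\(X\) has a \emph{symmetric dual} (see \cite[Theorem~4.2 and Corollary~4.3]{EM}).

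The proof in~\cite{EM} makes correspondences into a symmetric monoidal category, with pull-back and forgetful functors for a change of base.  It then characterises two duality isomorphisms by five identities, verifies these for normally non-singular spaces, and transfers them to Kasparov theory.  This identifies both sides of~\eqref{eq:intro_comparison} with the same \(\K\)-theory group.  The later treatments we know quote or adapt this argument (see \cite{Emerson, DEM, JM}).

We prove all these statements about~\(\kappa\) without any duality theorem.  Our proof also shows that~\(\kappa\) is invertible whenever~\(X\) is an equivariant retract of an open subset~\(P\) in a vector bundle~\(E\) over~\(Z\).  This covers all normally non-singular spaces, and subtriviality is no longer needed.

Let \(i\colon X\to P\) and \(r\colon P\to X\) be the inclusion and the retraction.  The formula \(r\bigl((1-t)i(x)+te\bigr)\) gives a bordism between a Thom modification of the identity and a correspondence
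\[
X\xleftarrow{\ r\circ\pr_P\ }(X\times_Z P,\Theta)\xrightarrow{\ \pr_X\ }X.
\]
Its two maps depend on different coordinates.  Hence we may apply a Kasparov class~\(\alpha\) from~\(X\) to~\(Y\) in the first coordinate without disturbing the backward map.  We get a correspondence
\[
X\xleftarrow{\ r\circ\pr_P\ }\bigl(Y\times_Z P,\Theta\cdot(\alpha\times1_P)\bigr)\xrightarrow{\ \pr_Y\ }Y.
\]
Two short computations show that this construction inverts~\(\kappa\).  The bordism is in Proposition~\ref{pro:retract}, and the computations are in Theorem~\ref{the:inverse}.  The rest of the article mainly recalls the definitions and constructs~\(\kappa\).

Most ingredients have earlier sources.  The class~\(\Theta\) is a version of the local dual Dirac element of Gennadi Kasparov~\cite{Kasparov}.  The formula for the inverse is modelled on the second duality map in \cite{EM, EM:Dualities}, and a linear homotopy like ours occurs in~\cite[\S3.3]{EM}.  The two lemmas on special correspondences in~\S\ref{sec:special} are due to Emerson and Meyer; we include proofs.  For the \(\K\)-homology of compact spaces with a compact Lie group action, Baum, Herv\'e Oyono-Oyono, Thomas Schick and Michael Walter~\cite{BOSW} already use a retraction to write down an inverse, building on work of Martin Jakob~\cite{Jakob}; their inverse relies on Kasparov's Poincar\'e duality theorem.  Neighbourhood retracts are also the setting of the duality theory of Albrecht Dold and Dieter Puppe~\cite{DP}.  What we add is that one identity, the product form of~\(\Id_X\), already makes~\(\kappa\) both injective and surjective.  From Kasparov theory we need only its formal properties and the Thom isomorphism, which enters the very definition of~\(\kappa\).

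\section{Correspondences}
\label{sec:correspondences}

We recall the definition of correspondences and reduce their equivalence relation to two moves.  We begin with our conventions and the facts from Kasparov theory that we shall use.

Let~\(\Grd\) be a proper, second countable, locally compact Hausdorff groupoid with Haar system and object space~\(Z\).  All spaces are second countable, locally compact Hausdorff \(\Grd\)-spaces.  Maps, vector bundles and open subsets are equivariant unless we say otherwise.  A product of \(\Grd\)-spaces without subscript is a fibre product over~\(Z\).  Vector bundles have bounded, locally constant rank and are identified with their total spaces.  Since~\(\Grd\) is proper, orbit spaces are second countable, locally compact and Hausdorff, and there are invariant partitions of unity and invariant inner products.

For spaces \(M\) and~\(N\) over a space~\(X\), we abbreviate
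\[
\KK_X(M,N)\defeq \KK^{\Grd\ltimes X}_*\bigl(\CONT_0(M),\CONT_0(N)\bigr),
\]
and we drop the subscript if \(X=Z\).  Thus \(\KK_X(X,M)\) is the \(\K\)-theory of~\(M\) with \(X\)-compact support (see~\cite{EM:K}).  We write \(\alpha\cdot\beta\) for the Kasparov product ``first~\(\alpha\), then~\(\beta\)''.  An open embedding \(j\colon M\opem N\) over~\(X\) gives a class \(j_!\in\KK_X(M,N)\) by extension by zero.  Besides associativity and homotopy invariance, we use the following standard facts (see \cite{LeGall} and \cite[\S3]{EM:Dualities}).
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item \label{K1} A map \(N\to X\) induces a forgetful functor \(\KK_N\to\KK_X\) and a pull-back functor \(\KK_X\to\KK_N\).  We apply the former tacitly.  The latter tensors a cycle with \(\CONT_0(N)\) over~\(X\) and is written \(\alpha\mapsto 1_N\times_X\alpha\) or \(\alpha\times_X1_N\).

\item \label{K2} Exterior products are graded commutative.  In particular, if one of the classes \(\alpha\in\KK_X(M,M')\) and \(\beta\in\KK_X(N,N')\) is even, then
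  \[
  (\alpha\times_X1_N)\cdot(1_{M'}\times_X\beta)
  =(1_M\times_X\beta)\cdot(\alpha\times_X1_{N'}).
  \]

\item \label{K3} A \(\K\)-oriented (briefly, oriented) vector bundle \(\pi_V\colon V\to M\) has an invertible Thom class \(\tau_V\in\KK_M(M,V)\) of degree \(\rk V\).  Thom classes are compatible with pull-backs, and \(\tau_{V\oplus V'}=\tau_V\cdot(1_V\times_M\tau_{V'})\).  A Hermitian bundle~\(V\) is oriented by the operator \(c(v)/\max\{1,\norm v\}\) on \(\pi_V^*\Lambda V\), where \(c(v)\) is the sum of exterior multiplication by~\(v\) and its adjoint; thus \(c(v)^2=\norm v^2\).
\end{enumerate}

\subsection{The definition}
\label{sec:definition}

The following definitions are those of \cite[\S\S2.1--2.2]{EM}.

\begin{definition}
  An oriented \emph{normally non-singular map} \(f=(V,E,\hat f)\) from~\(M\) to~\(Y\) consists of an oriented subtrivial vector bundle~\(V\) over~\(M\), an oriented vector bundle~\(E\) over~\(Z\), and an open embedding \(\hat f\colon V\opem Y\times E\).  A \emph{correspondence} \((M,b,f,\xi)\) from~\(X\) to~\(Y\) consists of such an~\(f\), a map \(b\colon M\to X\), and a class \(\xi\in\KK_X(X,M)\).  Its degree is \(\deg\xi+\rk V-\rk E\).
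\end{definition}

We consider correspondences of one degree at a time.  Equivalence, written~\(\sim\), is generated by isomorphism and three operations.
\begin{itemize}
\item \emph{Lifting} along an oriented bundle~\(F\) over~\(Z\) replaces~\(f\) by
  \[
  \bigl(V\oplus(M\times F),\ E\oplus F,\ \hat f\times\Id_F\bigr).
  \]

\item A \emph{bordism} is a correspondence \((W,b,(V,E,\hat f),\xi)\) from~\(X\) to \(Y\times[0,1]\) such that, for \(t=0,1\), the \(\hat f\)-preimage of the level~\(t\) is \(V|_{W_t}\) for a subset \(W_t\subseteq W\).  Its restrictions to \(W_0\) and~\(W_1\) are equivalent.  This includes isotopies of~\(f\), for which \(W=M\times[0,1]\).

\item \emph{Thom modification} along an oriented subtrivial bundle~\(U\) over~\(M\) produces \((U,b\circ\pi_U,f\circ\pi_U,\xi\cdot\tau_U)\).  To describe \(f\circ\pi_U\), write \(U\oplus U^\perp=M\times F\) with an oriented bundle~\(F\) over~\(Z\).  The bundle \(\nu\defeq\pi_U^*(U^\perp\oplus V)\) over~\(U\) has the total space \(V\times F\), and
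  \[
  f\circ\pi_U=(\nu,\ E\oplus F,\ \hat f\times\Id_F).
  \]
  Here \(U^\perp\oplus V\) is oriented so that \(\tau_U\cdot\tau_\nu=\tau_V\cdot(1_V\times\tau_F)\).
\end{itemize}
The equivalence classes, added by disjoint union, form \(\GKK^*_\Grd(X,Y)\).

\subsection{Special correspondences}
\label{sec:special}

A correspondence is \emph{special} if \(V=0\).  It is then a quadruple \((E,M,b,\xi)\) with an open subset \(M\subseteq Y\times E\).  An example is \(\Id_X\defeq(0,X,\Id,1)\).  The \emph{special form} of a general correspondence \((M,b,(V,E,\hat f),\xi)\) is \((E,V,b\circ\pi_V,\xi\cdot\tau_V)\), where~\(\hat f\) identifies~\(V\) with an open subset of \(Y\times E\).  There are two moves between special correspondences.
\begin{enumerate}
\item[(B)] Let \(W\subseteq Y\times E\times[0,1]\) be open, let \(b\colon W\to X\) be a map, and let \(\xi\in\KK_X(X,W)\).  Pass from the restriction of \((E,W,b,\xi)\) at \(t=0\) to its restriction at \(t=1\).

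\item[(T)] Let~\(F\) be an oriented bundle over~\(Z\).  Pass from \((E,M,b,\xi)\) to
  \[
  \bigl(E\oplus F,\ M\times F,\ b\circ\pr_M,\ \xi\cdot(1_M\times\tau_F)\bigr).
  \]
\end{enumerate}

\begin{lemma}
  \label{lem:moves}
  A correspondence is equivalent to its special form.  On special correspondences, equivalence is generated by isomorphism, \textup{(B)} and~\textup{(T)}.
\end{lemma}

\begin{proof}
  Take the Thom modification along \(U=V\).  The open embedding in \(f\circ\pi_V\) is
  \[
  V\oplus V^\perp\oplus V\to Y\times E\times F,\qquad
  (u,w,v)\mapsto\bigl(\hat f(v),u+w\bigr),
  \]
  where~\(u\) is the point of the new middle space.  Rotating \((u,v)\) to \((-v,u)\) is an isotopy to \((u,w,v)\mapsto(\hat f(u),w-v)\).  This is the lifting of \((0,E,\hat f)\) along~\(F\); the orientations agree because the rotation does not change the Thom class of \(V\oplus V^\perp\oplus V\).  This proves the first assertion.

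  Passing to special forms turns a bordism into~(B).  By the formulas in~\S\ref{sec:definition}, it turns both a lifting along~\(F\) and a Thom modification with \(U\oplus U^\perp=M\times F\) into the move~(T) along~\(F\).  Conversely, (B) is a bordism, and the result of~(T) is the special form of a lifting.
\end{proof}

Applying~(T) along~\(E\) makes the rank of the bundle even.  A further move along~\(\R\), if necessary, makes the class~\(\xi\) even instead.  We use these two normalisations to avoid signs.

\begin{lemma}
  \label{lem:open}
  Let \(j\colon M'\opem M\) be an inclusion of open subsets of \(Y\times E\), let \(b\colon M\to X\) be a map, and let \(\xi\in\KK_X(X,M')\).  Then \((E,M',b|_{M'},\xi)\sim(E,M,b,\xi\cdot j_!)\).
\end{lemma}

\begin{proof}
  Use~(B) with \(W\defeq (M'\times[0,1])\cup(M\times(0,1])\), the map \((m,t)\mapsto b(m)\), and the image of~\(\xi\) under \(\CONT_0(M')\to\CONT_0(M'\times[0,1])\subseteq\CONT_0(W)\).
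\end{proof}

\subsection{Products}
\label{sec:products}

Let \(\Psi=(E,N,a,\theta)\) and \(\Phi=(E',M,b,\xi)\) be special correspondences from~\(X_0\) to~\(X\) and from~\(X\) to~\(Y\), with~\(\xi\) even.  The space
\[
N\times_XM=\{(m,e)\in M\times E\mid (b(m),e)\in N\}
\]
is open in \(Y\times E'\times E\).  The \emph{composition product} of \cite[\S2.5]{EM} is
\begin{equation}
  \label{eq:composition}
  \Psi\inpro\Phi\defeq
  \bigl(E'\oplus E,\ N\times_XM,\ a\circ\pr_N,\ \theta\cdot(1_N\times_X\xi)\bigr).
\end{equation}
Clearly, \(\Id_X\inpro\Phi=\Phi\).  We need only one more property of this formula.

\begin{lemma}
  \label{lem:composition}
  If \(\Psi_0\sim\Psi_1\), then \(\Psi_0\inpro\Phi\sim\Psi_1\inpro\Phi\).
\end{lemma}

\begin{proof}
  It suffices to consider the two moves.  By~\ref{K2} over the middle space, the pull-back of the even class~\(\xi\) commutes with the restriction \(\CONT_0(W)\to\CONT_0(W_t)\) in~(B) and with the class \(1_N\times\tau_F\) in~(T).  So~\eqref{eq:composition} carries a move~(B) on~\(W\) to a move~(B) on \(W\times_XM\), and it carries the move~(T) along~\(F\) to the move~(T) along~\(F\).
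\end{proof}

The \emph{exterior product} of two special correspondences \(\Psi_k=(E_k,M_k,b_k,\xi_k)\), with \(E_1\) of even rank, is
\[
\Psi_1\times\Psi_2\defeq
\bigl(E_1\oplus E_2,\ M_1\times M_2,\ b_1\times b_2,\ (\xi_1\times1)\cdot(1\times\xi_2)\bigr).
\]

\section{Splitting the identity}
\label{sec:splitting}

We now isolate the property of~\(X\) that makes the comparison map invertible.  We verify it for neighbourhood retracts and for spaces with a symmetric dual.

\begin{definition}
  \label{def:splitting}
  A \emph{splitting} for~\(X\) is a special correspondence equivalent to~\(\Id_X\) of the form
  \[
  \Sigma=(E,\ X\times P,\ r\circ\pr_P,\ \Theta),
  \]
  with an open subset \(P\subseteq E\) and a map \(r\colon P\to X\).
\end{definition}

The move~(T) along~\(E\) turns a splitting into another one, with \(P\times E\) instead of~\(P\).  So we may always take~\(E\) to have even rank.

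\subsection{Neighbourhood retracts}

\begin{definition}
  A space~\(X\) is a \emph{neighbourhood retract} if there are a vector bundle~\(E\) over~\(Z\), an open subset \(P\subseteq E\), and maps \(i\colon X\to P\) and \(r\colon P\to X\) with \(r\circ i=\Id\).
\end{definition}

\begin{example}
  \label{exa:normal}
  Suppose that~\(X\) has a normally non-singular map \((V,E,\hat f)\), oriented or not, to \(Z\times[0,\infty)\) or to \(Z\times[0,1)\).  Let~\(i\) be the restriction of~\(\hat f\) to the zero section, and put
  \[
  P\defeq\{(e,s)\in E\oplus\R\mid (e,\lvert s\rvert)\in\hat f(V)\},\qquad
  r(e,s)\defeq\pi_V\bigl(\hat f^{-1}(e,\lvert s\rvert)\bigr).
  \]
  This exhibits~\(X\) as a neighbourhood retract.  For a normally non-singular map to~\(Z\), simply take \(P\defeq\hat f(V)\) and \(r\defeq\pi_V\circ\hat f^{-1}\).
\end{example}

\begin{proposition}
  \label{pro:retract}
  Every neighbourhood retract has a splitting.
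\end{proposition}

\begin{proof}
  Replacing \(P\subseteq E\) by \(P\times E\subseteq E\oplus E\), we may assume that~\(E\) is a Hermitian bundle.  Let
  \begin{align*}
    W&\defeq\{(x,e,t)\in X\times E\times[0,1]\mid (1-t)i(x)+te\in P\},\\
    b(x,e,t)&\defeq r\bigl((1-t)i(x)+te\bigr).
  \end{align*}
  The set~\(W\) is open.  At \(t=0\) we have \(W_0=X\times E\) and \(b=\pr_X\).  At \(t=1\) we have \(W_1=X\times P\) and \(b=r\circ\pr_P\).  It therefore suffices to extend \(1_X\times\tau_E\) from~\(W_0\) to a class in \(\KK_X(X,W)\).  Then~(T) and~(B) lead from~\(\Id_X\) to a splitting.

  We will concentrate the Thom class in a thin tube around \(e=i(x)\).  To choose its radius, let \(h\colon X\to[0,\infty)\) be the pull-back of a proper continuous function on the orbit space.  The conditions
  \begin{equation}
    \label{eq:tube}
    i(x)+v\in P,\qquad h(x)<h\bigl(r(i(x)+v)\bigr)+1
  \end{equation}
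  define an invariant open neighbourhood of the zero section in \(X\times E\).  Locally on the orbit space, it contains a disk bundle of constant radius.  An invariant partition of unity thus gives an invariant continuous function \(\varepsilon\colon X\to(0,\infty)\) such that~\eqref{eq:tube} holds whenever \(\norm v\le\varepsilon(x)\).  Let
  \[
  S\defeq\{(x,e,t)\in X\times E\times[0,1]\mid\norm{e-i(x)}\le\varepsilon(x)\}.
  \]
  Taking \(v=t(e-i(x))\) in~\eqref{eq:tube} shows that \(S\subseteq W\) and that \(h(x)<h(b(x,e,t))+1\) on~\(S\).

  The map \(b|_S\) is proper.  Indeed, if \(b(x,e,t)\) stays in a compact subset of~\(X\), then \(h(x)\) stays bounded and the image of~\(x\) in~\(Z\) stays in a compact set.  Since~\(\Grd\) is proper, these two conditions confine~\(x\) to a compact set.  And the projection \(S\to X\) is proper.

  Now let \(\CONT_0(X)\) act through~\(b\) on the \(\CONT_0\)-sections of~\(\Lambda E\) over~\(W\), and put
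  \[
  T(x,e,t)\defeq\frac{c(e-i(x))}{\max\{\varepsilon(x),\norm{e-i(x)}\}}.
  \]
  This operator is odd, self-adjoint and equivariant, and it commutes with \(\CONT_0(X)\).  Moreover, \(1-T^2\) is a scalar function supported in~\(S\).  Since \(b|_S\) is proper, \((\varphi\circ b)(1-T^2)\) is compact for every \(\varphi\in\CONT_0(X)\).  So we get a class in \(\KK_X(X,W)\).  On~\(W_0\), replacing \(i\) and~\(\varepsilon\) in the formula for~\(T\) by \(si\) and \(s\varepsilon+1-s\) for \(s\in[0,1]\) gives a homotopy to the cycle for \(1_X\times\tau_E\) in~\ref{K3}.
\end{proof}

\subsection{Symmetric duals}

This subsection only serves to recover the second hypothesis used in~\cite{EM}.  A symmetric dual for~\(X\), as defined in \cite[\S3.2]{EM}, consists of a map \(p\colon Q\to X\), a class \(D\in\GKK^{-n}_\Grd(Q,Z)\), and two classes \(\Theta_1,\Theta_2\in\KK_X(X,X\times Q)\) of degree~\(n\), subject to five conditions.  The space \(X\times Q\) lies over~\(X\) via~\(\pr_X\) for~\(\Theta_1\) and via \(p\circ\pr_Q\) for~\(\Theta_2\).  View both classes as special correspondences from~\(X\) to \(X\times Q\) with bundle~\(0\).  Read in \(\GKK^*_\Grd\), the first and third conditions say that
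\[
\Theta_1\inpro(\Id_X\times D)\sim\Id_X,\qquad
(-1)^n\Theta_2\sim\Theta_1.
\]
We do not need the other three.

\begin{proposition}
  \label{pro:dual}
  Every space with a symmetric dual has a splitting.
\end{proposition}

\begin{proof}
  Represent~\(D\) by a special correspondence \((E,P,b,\delta)\) with~\(\delta\) even; here \(P\subseteq E\) and \(b\colon P\to Q\).  The product \(((-1)^n\Theta_2)\inpro(\Id_X\times D)\) is equivalent to~\(\Id_X\) by Lemma~\ref{lem:composition}.  By~\eqref{eq:composition}, its middle space is \(X\times P\) and its map to~\(X\) is \(p\circ b\circ\pr_P\).
\end{proof}

\section{Comparison to Kasparov theory}
\label{sec:comparison}

We first construct the comparison map and then invert it.  For an open subset \(j\colon M\opem Y\times E\), let
\[
\gamma_M\defeq j_!\cdot(1_Y\times\tau_E)^{-1}\in\KK_Y(M,Y).
\]
The comparison map of~\cite{EM} is given on special correspondences by
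\[
\kappa(E,M,b,\xi)\defeq\xi\cdot\gamma_M\in\KK(X,Y),
\]
and on general correspondences by passing to the special form.

\begin{lemma}
  \label{lem:kappa}
  The map \(\kappa\colon\GKK^*_\Grd(X,Y)\to\KK(X,Y)\) is well defined and additive.  It preserves degrees, identities, composition products and exterior products.  In particular, it is natural in \(X\) and~\(Y\).
\end{lemma}

\begin{proof}
  The data in~(B) give a class in \(\KK(X,Y\times[0,1])\), whose evaluations at \(0\) and~\(1\) are the images of the two ends.  These agree by homotopy invariance.  The move~(T) does not change~\(\kappa\) because \(\gamma_{M\times F}=(1_M\times\tau_F)^{-1}\cdot\gamma_M\).  So~\(\kappa\) is well defined by Lemma~\ref{lem:moves}.  It clearly preserves degrees and identities, and it is additive because \(\CONT_0\) takes disjoint unions to direct sums.

  In the situation of~\eqref{eq:composition}, we have \(\gamma_{N\times_XM}=(\gamma_N\times_X1_M)\cdot\gamma_M\): both sides are the inclusion into \(Y\times E'\times E\) followed by the inverse Thom classes of \(E\) and~\(E'\).  Hence~\ref{K2} over~\(X\) gives
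  \[
  \kappa(\Psi\inpro\Phi)
  =\theta\cdot(1_N\times_X\xi)\cdot(\gamma_N\times_X1_M)\cdot\gamma_M
  =\theta\cdot\gamma_N\cdot\xi\cdot\gamma_M
  =\kappa(\Psi)\cdot\kappa(\Phi).
  \]
  Similarly, \(\gamma_{M_1\times M_2}=(1\times\gamma_{M_2})\cdot(\gamma_{M_1}\times1)\).  If \(E_1\) has even rank, then \(\gamma_{M_1}\) is even, and~\ref{K2} gives \(\kappa(\Psi_1\times\Psi_2)=(\kappa(\Psi_1)\times1)\cdot(1\times\kappa(\Psi_2))\).
\end{proof}

\begin{theorem}
  \label{the:inverse}
  Let \(\Sigma=(E,X\times P,r\circ\pr_P,\Theta)\) be a splitting for~\(X\), with~\(E\) of even rank.  Then \(\kappa\colon\GKK^*_\Grd(X,Y)\to\KK(X,Y)\) is invertible for every~\(Y\), and its inverse is
  \[
  \lambda(\alpha)\defeq
  \bigl(E,\ Y\times P,\ r\circ\pr_P,\ \Theta\cdot(\alpha\times1_P)\bigr).
  \]
\end{theorem}

\begin{proof}
  The class \(\alpha\times1_P\) belongs to \(\KK_P(X\times P,Y\times P)\).  We view it as a class over~\(X\) by means of~\(r\), so that \(\lambda(\alpha)\) is a special correspondence from~\(X\) to~\(Y\).

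  Since \(\gamma_P\in\KK(P,Z)\) is even, \ref{K2} and \(\Sigma\sim\Id_X\) yield
  \[
  \kappa(\lambda(\alpha))
  =\Theta\cdot(\alpha\times1_P)\cdot(1_Y\times\gamma_P)
  =\Theta\cdot(1_X\times\gamma_P)\cdot\alpha
  =\kappa(\Sigma)\cdot\alpha=\alpha.
  \]

  Conversely, represent a class in \(\GKK^*_\Grd(X,Y)\) by \(\Phi=(E',M,b,\xi)\) with~\(\xi\) even, and let \(j\colon M\opem Y\times E'\) be the inclusion.  The classes \(1_{X\times P}\times_X\xi\) and \(\xi\times1_P\) agree in \(\KK_P(X\times P,M\times P)\), since both are obtained by tensoring a cycle for~\(\xi\) with \(\CONT_0(P)\) over~\(Z\).  Lemma~\ref{lem:composition}, formula~\eqref{eq:composition} and Lemma~\ref{lem:open} now give
  \begin{align*}
    \Phi=\Id_X\inpro\Phi\sim\Sigma\inpro\Phi
    &=\bigl(E'\oplus E,\ M\times P,\ r\circ\pr_P,\ \Theta\cdot(\xi\times1_P)\bigr)\\
    &\sim\bigl(E'\oplus E,\ Y\times E'\times P,\ r\circ\pr_P,\ \Theta\cdot((\xi\cdot j_!)\times1_P)\bigr).
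  \end{align*}
  By definition, \(\xi\cdot j_!=\kappa(\Phi)\cdot(1_Y\times\tau_{E'})\).  The flip \(E'\oplus E\cong E\oplus E'\) preserves orientations because~\(E\) has even rank.  So the last correspondence arises from \(\lambda(\kappa(\Phi))\) by the move~(T) along~\(E'\).  Thus \(\Phi\sim\lambda(\kappa(\Phi))\).
\end{proof}

\begin{corollary}
  \label{cor:main}
  Let~\(\Grd\) be a proper, second countable, locally compact Hausdorff groupoid with Haar system, and let \(X\) and~\(Y\) be second countable, locally compact Hausdorff \(\Grd\)-spaces.  The natural transformation
  \[
  \kappa\colon\GKK^*_\Grd(X,Y)\to\KK^\Grd_*\bigl(\CONT_0(X),\CONT_0(Y)\bigr)
  \]
  preserves gradings and both products.  It is an isomorphism in each of the following cases:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item \(X\) is a neighbourhood retract;
  \item \(X\) has a normally non-singular map to \(Z\), \(Z\times[0,1)\) or \(Z\times[0,\infty)\); in particular, this holds if \(X\) is normally non-singular;
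  \item \(X\) has a symmetric dual in \(\GKK^*_\Grd\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  The first assertion is Lemma~\ref{lem:kappa}.  In each case, \(X\) has a splitting by Proposition~\ref{pro:retract}, Example~\ref{exa:normal} and Proposition~\ref{pro:dual}.  So Theorem~\ref{the:inverse} applies.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

A splitting carries less information than a dual.  The map \(\alpha\mapsto\Theta\cdot(\alpha\times1_P)\) embeds \(\KK(X,Y)\) as a direct summand in the \(\K\)-theory of \(Y\times P\) with \(X\)-compact support, but it need not be onto.  For instance, let \(\Grd\) be trivial, let \(X\) and~\(Y\) be points, and let~\(P\) consist of two disjoint open disks in~\(\C\).  Thus we have not reproved the duality isomorphisms of~\cite{EM}, which have other applications.  The comparison theorem does not depend on them.

The last section of~\cite{EM} asks for symmetric duals for equivariant simplicial complexes and CW-complexes.  We do not construct these.  But a finite \(G\)-CW-complex for a compact Lie group~\(G\) is an equivariant retract of an open subset in a representation (see \cite{Jaworowski} and \cite[\S2]{BOSW}).  So Corollary~\ref{cor:main} applies to it directly, with no need to replace it by a manifold.

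\begin{thebibliography}{99}

\bibitem{BD} P.~Baum and R.~G. Douglas, \emph{K homology and index theory}, Operator algebras and applications, Part~I (Kingston, 1980), Proc. Sympos. Pure Math. \textbf{38}, Amer. Math. Soc., 1982, 117--173.

\bibitem{BHS} P.~Baum, N.~Higson and T.~Schick, \emph{On the equivalence of geometric and analytic K-homology}, Pure Appl. Math. Q. \textbf{3} (2007), 1--24.

\bibitem{BOSW} P.~Baum, H.~Oyono-Oyono, T.~Schick and M.~Walter, \emph{Equivariant geometric K-homology for compact Lie group actions}, Abh. Math. Semin. Univ. Hambg. \textbf{80} (2010), 149--173. arXiv:0902.0641.

\bibitem{CS} A.~Connes and G.~Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem{DEM} I.~Dell'Ambrogio, H.~Emerson and R.~Meyer, \emph{An equivariant Lefschetz fixed-point formula for correspondences}, Doc. Math. \textbf{19} (2014). arXiv:1303.4777.

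\bibitem{DP} A.~Dold and D.~Puppe, \emph{Duality, trace, and transfer}, Proceedings of the International Conference on Geometric Topology (Warsaw, 1978), PWN, 1980, 81--102.

\bibitem{Emerson} H.~Emerson, \emph{Duality, correspondences and the Lefschetz map in equivariant KK-theory: a survey} (2009). arXiv:0904.4744.

\bibitem{EM:K} H.~Emerson and R.~Meyer, \emph{Equivariant representable K-theory}, J. Topol. \textbf{2} (2009), 123--156. arXiv:0710.1410.

\bibitem{EM:Dualities} H.~Emerson and R.~Meyer, \emph{Dualities in equivariant Kasparov theory}, New York J. Math. \textbf{16} (2010), 245--313. arXiv:0711.0025.

\bibitem{EM} H.~Emerson and R.~Meyer, \emph{Bivariant K-theory via correspondences}, Adv. Math. \textbf{225} (2010), 2883--2919. arXiv:0812.4949.

\bibitem{Jakob} M.~Jakob, \emph{A bordism-type description of homology}, Manuscripta Math. \textbf{96} (1998), 67--80.

\bibitem{Jaworowski} J.~Jaworowski, \emph{Extensions of \(G\)-maps and Euclidean \(G\)-retracts}, Math. Z. \textbf{146} (1976), 143--148.

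\bibitem{JM} C.~M. Joseph and R.~Meyer, \emph{Geometric construction of classes in van Daele's K-theory} (2022). arXiv:2211.16245.

\bibitem{Kasparov} G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{LeGall} P.-Y. Le~Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"ides.~I}, K-Theory \textbf{16} (1999), 361--390.

\end{thebibliography}
\end{document}
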